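\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\bN{\mathbb N}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\bc{\mathbf c}
\def\bn{\mathbf n}
\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\bz{\mathbf z}
\def\cA{\mathcal A}
\def\fM{\mathfrak M}
\def\fm{\mathfrak m}

\begin{document}
\title{Roth--Waring--Goldbach by an upper bound sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chow's Roth-type theorem for $d$th powers of primes, in the same number of variables and with one logarithm fewer in the density bound. It uses neither the Siegel--Walfisz theorem nor estimates for exponential sums over primes.
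\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Waring--Goldbach problem concerns additive equations in $d$th powers of primes. Its classical treatment \cite{Hua} rests on the Siegel--Walfisz theorem and on the Vinogradov--Hua estimates for exponential sums over primes. Roth's theorem \cite{Rot}, on the other hand, solves a translation-invariant linear equation in an arbitrary dense set of integers.

Green \cite{Gre} carried Roth's theorem over to the primes, and Browning and Prendiville \cite{BP} adapted his method to the squares. Chow \cite{Cho} then joined these ideas to the classical machinery to treat $d$th powers of primes. Chapman and Chow \cite{CC} have since considered more general polynomials at prime arguments, and Chow, Prendiville and Vazquez \cite{CPV} have developed a regularity method for related problems over the integers. Our purpose is to prove Chow's theorem with much less machinery.

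Fix an integer $d\ge2$ and nonzero integers $c_1,\ldots,c_s$ with sum zero. Take $k$ proper subspaces of the hyperplane $\{\bn\in\bQ^s:\bc\cdot\bn=0\}$, all containing $(1,\ldots,1)$, and call their union $K$. For large $X$, consider a set $A$ of primes not exceeding $X$ such that
\begin{equation}\label{free}
\bx\in A^s,\quad c_1x_1^d+\cdots+c_sx_s^d=0
\quad\Longrightarrow\quad (x_1^d,\ldots,x_s^d)\in K.
\end{equation}

\begin{thm}\label{thm1}
Put $C(2)=5$, $C(3)=9$, $C(4)=15$, and $C(d)=d^2+1$ for $d\ge5$. If $s\ge C(d)$, then
\begin{equation}\label{bound}
|A|\ll_{\bc,k,\eps}\frac{X}{\log X}(\log\log\log X)^{\frac{2-s}{2}+\eps}.
\end{equation}
\end{thm}

As in \cite{Cho}, this is a consequence of a statement in which the number of variables is governed by an unweighted mean value.

\begin{thm}\label{thm2}
Suppose that $s>2t$, where $t\ge d$ is an integer for which
\begin{equation}\label{hyp}
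\#\{\bz\in[X]^{2t}: z_1^d+\cdots+z_t^d=z_{t+1}^d+\cdots+z_{2t}^d\}\ll_{t,d,\eps} X^{2t-d+\eps}.
\end{equation}
Then \eqref{bound} holds.
\end{thm}

These results contain Theorems 1.1 and 1.2 of \cite{Cho}, where the hypotheses are the same and the last factor in \eqref{bound} is $(\log\log\log\log X)^{(2-s)/d+\eps}$. The case $d=t=3$ of Theorem \ref{thm2} covers Chow's conditional result on seven cubes.

We majorise the primes by a Selberg sieve weight, and prove a single upper bound for the resulting exponential sum (Lemma \ref{key}). This simplifies the argument of \cite{Cho} in four places.
\begin{enumerate}
\item \emph{Exponential sums.} The weight is a short trigonometric polynomial, so it affects only the linear coefficient of the phase. Weyl's inequality and Hua's bound for complete sums apply as they stand. All that we use about the elements of $A$ is that they have no small prime factors.
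\item \emph{The $W$-trick.} We work in one residue class, with a polynomial that is linear to every small modulus. The complete sums to such moduli vanish at once, with no counting of $d$th roots and no case analysis.
\item \emph{Restriction.} Chow needs two majorants, two dissections into arcs and two applications of Bourgain's method, because his minor arc bound saves only a power of $\log X$. Ours saves a power of $X$, and one of each is enough. We give the argument in full.
\item \emph{Transference.} We need no asymptotic formula for the majorant and no dense model theorem. One convolution and Parseval's identity take their place.
\end{enumerate}
Beyond elementary number theory and Fourier analysis, the proof of Theorem \ref{thm2} quotes three results. Two are the textbook inequalities of Weyl and Hua, stated in \S\ref{exponential}. The third is Bloom's theorem on linear equations in dense sets of integers, stated in \S\ref{density}, on which Chow's proof also depends.

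The devices that we combine have their own history. The sieve weight is Selberg's, used as an enveloping sieve in the manner of Ramar\'e and Ruzsa \cite{RR}. The closest precedents are the work of Green and Tao \cite{GT}, who reproved Roth's theorem in the primes with such a weight, and that of Salmensuu \cite{Sal}, who used a sieve majorant for powers of primes in short intervals. The substitution \eqref{Pdef} appears in work of Chow, Lindqvist and Prendiville \cite{CLP}. The argument of \S\ref{restriction} is a version of Bourgain's \cite[\S4]{Bou}; see also \cite{HH}. That of \S\ref{trivial} is Chow's. In \S\ref{density}, the smoothing by a Bohr set is Green's, and the observation that an $L^2$ bound suffices is due to Helfgott and de Roton \cite{HdR}. Our contribution is the direct proof of Lemma \ref{key}, and the reduction of the theorem to this one estimate.

To obtain Theorem \ref{thm1} from Theorem \ref{thm2}, we check \eqref{hyp} for $t=\lfloor(C(d)-1)/2\rfloor$. As in \cite{Cho}, this comes from the literature on Waring's problem. The left side of \eqref{hyp} is $\int_0^1|\Phi|^{2t}$, where $\Phi(\alpha)=\sum_{x\le X}e(\alpha x^d)$. Hua's lemma \cite[Lemma 2.5]{Vau} states that
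\[
\int_0^1|\Phi|^{2^i}\ll X^{2^i-i+\eps}\qquad(1\le i\le d),
\]
which settles $d=2,3$. Let $d\ge4$, so that $2t\ge d^2-2>2d$. Let $\fM$ be the set of $\alpha\in[0,1)$ with $|q\alpha-a|\le X^{1-d}/(2d)$ for some coprime $a,q$ with $1\le q\le X/(2d)$, and put $\fm=[0,1)\setminus\fM$. On $\fM$ we have $\Phi(\alpha)\ll X(q+X^d|q\alpha-a|)^{-1/d}$, by \cite[Lemma 2.8, Theorems 4.1 and 4.2]{Vau}. Hence
\[
\int_{\fM}|\Phi|^{2t}\ll X^{2t-d}\sum_{q\ge1}q^{1-2t/d}\ll X^{2t-d}.
\]
Wooley's estimate \cite[Theorem 2.1]{Woo}, combined with Vinogradov's mean value theorem in its sharp form \cite{BDG}, gives
\[
\int_{\fm}|\Phi|^{d(d+1)}\ll X^{d(d+1)-d-1+\eps}.
\]
Apply H\"older's inequality to this and to Hua's eighth moment, with weights $(d-3)/(d-2)$ and $1/(d-2)$. The outcome is $\int_{\fm}|\Phi|^{u}\ll X^{u-d+\eps}$, where $u=d^2-3+2/(d-2)$. Since $u\le 2t$ and $|\Phi|\le X$, we have \eqref{hyp}.

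The paper is arranged as follows. We construct the majorant in \S\ref{W} and bound its Fourier transform in \S\ref{exponential}. The restriction estimate occupies \S\ref{restriction}, the trivial solutions are counted in \S\ref{trivial}, and Theorem \ref{thm2} is proved in \S\ref{density}.

A statement involving $\eps$ is asserted for all small $\eps>0$, and $\eps$ may change from line to line. Implied constants may depend on $\bc,d,t,k$ and $\eps$; for given $\bc$ there are only finitely many possibilities for $d$ and $t$. We write $[X]$ for the set of positive integers up to $X$, and $\|\alpha\|$ for the distance from $\alpha$ to $\bZ$. The M\"obius, Euler and divisor functions are $\mu$, $\varphi$ and $\tau$. Put $e(x)=e^{2\pi ix}$, $\bT=\bR/\bZ$ and $\bT_N=\{\theta\in\bT:N\theta=0\}$. The Fourier transform is $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$. When we identify $[N]$ with $\bZ/N\bZ$, we evaluate it on $\bT_N$.

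\section{The $W$-trick}\label{W}

Assume the hypotheses of Theorem \ref{thm2}. After discarding $O(\sqrt X)$ small primes and splitting dyadically, it suffices to prove \eqref{bound} for a nonempty set of primes $A\subset(X,2X]$ satisfying \eqref{free}. Put
\[
\delta=\frac{|A|\log X}{X},\qquad w=\lfloor\sqrt{\log X}\rfloor,\qquad W=d\cdot w!,\qquad Y=\lceil X/W\rceil,\qquad R=Y^{2^{-d-3}}.
\]
Then $W\ll X^\eps$, so that $\log R\asymp\log X$. By the pigeonhole principle there is an integer $b\in(X-W,X]$, coprime to $W$, such that $b+Wy\in A$ for at least $|A|/\varphi(W)$ values of $y\in[Y]$. Define
\begin{equation}\label{Pdef}
P(y)=\frac{(b+Wy)^d-b^d}{dW}
=b^{d-1}y+w!\sum_{i=2}^d\binom di b^{d-i}W^{i-2}y^i.
\end{equation}
This is an integer polynomial with leading coefficient $D=W^{d-1}/d$. On $[0,Y]$, its derivative is increasing and satisfies $P'\asymp X^{d-1}$. Choose a prime $N$ with $P(Y)\sum_i|c_i|<N\le 2P(Y)\sum_i|c_i|$. Then
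\[
N\asymp YX^{d-1}\asymp DY^d\asymp X^d/W.
\]
We replace $A$ by the set
\[
\cA=\{P(y):y\in[Y],\ b+Wy\in A\}\subset[N].
\]
If $\bn\in\cA^s$ then $|\bc\cdot\bn|<N$. Moreover, both the hyperplane $\bc\cdot\bn=0$ and the set $K$ are invariant under dilations and diagonal translations. Thus \eqref{free} gives
\begin{equation}\label{free2}
\bn\in\cA^s,\quad \bc\cdot\bn\equiv0\pmod N\quad\Longrightarrow\quad\bn\in K.
\end{equation}

We turn to the sieve. For $\xi\in\bQ/\bZ$ of order $r$, put $\lambda(\xi)=\mu(r)/\varphi(r)$. Let $\Xi$ be the set of $\xi$ whose order is at most $R$ and coprime to $W$, and define
\[
J=\sum_{\xi\in\Xi}\lambda(\xi)^2=\sum_{\substack{r\le R\\(r,W)=1}}\frac{\mu(r)^2}{\varphi(r)},
\qquad
\omega(x)=\frac1J\Bigl|\sum_{\xi\in\Xi}\lambda(\xi)e(\xi x)\Bigr|^2.
\]
Clearly
\begin{equation}\label{wiener}
J\ge1,\qquad \sum_{\xi\in\Xi}|\lambda(\xi)|\le R.
\end{equation}

\begin{lemma}\label{sieve}
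If $p>R$ is prime, then $\omega(p)=J\ge\frac{\varphi(W)}W\log R$. Further, for every $q\in\bN$,
\begin{equation}\label{pairs}
\sum_{\substack{\xi,\xi'\in\Xi\\ q\xi=q\xi'}}|\lambda(\xi)\lambda(\xi')|\le\tau(q)^2J.
\end{equation}
\end{lemma}

\begin{proof}
When $p\nmid r$, the sum of $e(\xi p)$ over the $\xi$ of order $r$ is $\mu(r)$. Hence $\omega(p)=J$. For squarefree $r$, the number $1/\varphi(r)$ is the sum of $1/n$ over the $n$ with the same prime factors as $r$. Therefore
\[
\frac{W}{\varphi(W)}J\ge\prod_{p\mid W}\Bigl(1-\frac1p\Bigr)^{-1}\sum_{\substack{n\le R\\(n,W)=1}}\frac1n\ge\sum_{n\le R}\frac1n\ge\log R.
\]

Only elements of squarefree order contribute to \eqref{pairs}. Such a $\xi\in\Xi$ is uniquely of the form $\xi_1+\xi_2$, where $q\xi_1=0$ and $\xi_2\in\Xi$ has order coprime to $q$. We have $\lambda(\xi)=\lambda(\xi_1)\lambda(\xi_2)$, and the condition $q\xi=q\xi'$ says that $\xi_2=\xi_2'$. So the sum is at most
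\[
\Bigl(\sum_{q\xi_1=0}|\lambda(\xi_1)|\Bigr)^2\sum_{\xi_2\in\Xi}\lambda(\xi_2)^2\le\tau(q)^2J.\qedhere
\]
\end{proof}

Define the majorant $\nu$ by $\nu(P(y))=\omega(b+Wy)/Y$ for $y\in[Y]$, and $\nu(n)=0$ for all other $n$. Put
\[
f=\frac{\varphi(W)\log R}{WY}\,1_{\cA}.
\]
By Lemma \ref{sieve} and the choice of $b$,
\begin{equation}\label{mass}
0\le f\le\nu,\qquad \hat f(0)\gg\delta.
\end{equation}
Since $N>tP(Y)$, two sums of $t$ elements of $\cA$ are congruent modulo $N$ only if they are equal. As $f\ll X^{\eps-1}$, orthogonality and \eqref{hyp} now give
\begin{equation}\label{moment}
\sum_{\theta\in\bT_N}|\hat f(\theta)|^{2t}=N\int_\bT|\hat f(\alpha)|^{2t}\d\alpha\ll NX^{\eps-d}\ll X^\eps.
\end{equation}

\section{Exponential sums}\label{exponential}

We use two classical estimates. Weyl's inequality \cite[Lemma 2.4]{Vau} states that if $F$ is a real polynomial of degree $d$ whose leading coefficient is within $q^{-2}$ of a reduced fraction $a/q$, then
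\begin{equation}\label{weyl}
\frac1Y\sum_{y\le Y}e(F(y))\ll Y^\eps(q^{-1}+Y^{-1}+qY^{-d})^{2^{1-d}}.
\end{equation}
Hua's bound \cite[Theorem 7.1]{Vau} states that if $(q,a_1,\ldots,a_d)=1$, then
\begin{equation}\label{hua}
\frac1q\sum_{y=1}^qe\Bigl(\frac{a_1y+\cdots+a_dy^d}{q}\Bigr)\ll q^{\eps-1/d}.
\end{equation}
In both, the constant depends only on $d$ and $\eps$.

\begin{lemma}\label{key}
For each $\alpha\in\bR$ there are integers $a$ and $q$, with $q=1$ or $q>w$, such that
\[
\hat\nu(\alpha)\ll\frac{q^{\eps-1/d}}{1+N|\alpha-a/q|}+\frac1R.
\]
\end{lemma}

\begin{proof}
Expanding the square in $\omega$ gives
\begin{equation}\label{expand}
|\hat\nu(\alpha)|\le\frac1J\sum_{\xi,\xi'\in\Xi}|\lambda(\xi)\lambda(\xi')V(\xi-\xi')|,
\qquad V(\zeta)=\frac1Y\sum_{y\le Y}e(\alpha P(y)+\zeta Wy).
\end{equation}
By Dirichlet's theorem there are coprime $a',q'$ with $1\le q'\le Y^{d-1/4}$ and $|q'D\alpha-a'|\le Y^{1/4-d}$. If $q'>Y^{1/4}$, then \eqref{weyl} gives $V(\zeta)\ll Y^\eps R^{-4}\ll R^{-3}$ for all $\zeta$. In this case $\hat\nu(\alpha)\ll1/R$ by \eqref{wiener}, and we may take $a=0$ and $q=1$.

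Suppose then that $q'\le Y^{1/4}$. Write $a'/(Dq')=a/q$ in lowest terms, and put $\beta=\alpha-a/q$, so that
\[
q\le DY^{1/4},\qquad N|\beta|\ll Y^{1/4}.
\]
Fix $\zeta=\xi-\xi'$, and note that its order is at most $R^2$ and coprime to $W$. The function $y\mapsto e(aP(y)/q+\zeta Wy)$ has period at most $qR^2$. If $S(\zeta)$ is its mean value, then its sum over $1\le y\le z$ is $S(\zeta)z+O(qR^2)$. Partial summation gives
\[
V(\zeta)=S(\zeta)I(\beta)+O\Bigl(\frac{qR^2(1+N|\beta|)}Y\Bigr),\qquad I(\beta)=\frac1Y\int_0^Ye(\beta P(y))\d y.
\]
As $R\le Y^{1/32}$, the error is $O(DR^2Y^{-1/2})=O(R^{-3})$, so it contributes $O(1/R)$ to \eqref{expand}. As $P'$ is increasing and $YP'(0)\asymp N$, integration by parts gives $I(\beta)\ll(1+N|\beta|)^{-1}$.

The shift $y\mapsto y+q$ shows that $S(\zeta)=e(qW\zeta)S(\zeta)$. The order of $\zeta$ is coprime to $W$, so $S(\zeta)=0$ unless $q\zeta=0$. In the latter case $\zeta=h/q$ for an integer $h$, and
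\[
S(\zeta)=\frac1q\sum_{y=1}^qe\Bigl(\frac{aP(y)+hWy}{q}\Bigr).
\]
If $1<q\le w$ then, by \eqref{Pdef}, the numerator is congruent to $ab^{d-1}y$ modulo $q$. Since $(ab,q)=1$, every $S(\zeta)$ vanishes, and once more $\hat\nu(\alpha)\ll1/R$.

Finally, suppose that $q=1$ or $q>w$. Let $p$ be a prime dividing $q$. If $p\nmid W$, then $p$ does not divide the leading coefficient $aD$ of the numerator. If $p\mid W$, then $p$ does not divide the linear coefficient $ab^{d-1}+hW$. Hence \eqref{hua} applies, and $S(\zeta)\ll q^{\eps-1/d}$. We insert this into \eqref{expand} and use \eqref{pairs}, obtaining
\[
\hat\nu(\alpha)\ll\tau(q)^2q^{\eps-1/d}(1+N|\beta|)^{-1}+R^{-1}.
\]
The bound $\tau(q)\ll q^\eps$ completes the proof.
\end{proof}

In particular, we have the Fourier decay estimate
\begin{equation}\label{decay}
\hat\nu(\alpha)\ll(1+N\|\alpha\|)^{-1}+w^{-1/(2d)}.
\end{equation}
Taking $\alpha=0$ and recalling \eqref{mass}, we see that $|\hat f|\le\hat\nu(0)\ll1$ and $\delta\ll1$.

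\section{The restriction estimate}\label{restriction}

List the elements of $\bT_N$ as $\theta_1,\ldots,\theta_N$, in such a way that $|\hat f(\theta_1)|\ge\cdots\ge|\hat f(\theta_N)|$.

\begin{lemma}\label{large}
We have $\hat f(\theta_j)\ll j^{\eps-1/(2t)}$ for $1\le j\le N$.
\end{lemma}

\begin{proof}
Put $\eta=|\hat f(\theta_j)|$. By \eqref{moment} we have $j\eta^{2t}\ll X^\eps$. This suffices when $j>R$, because $\log R\asymp\log X$.

Let $j\le R$, and choose $z_i$ of modulus one with $z_i\hat f(\theta_i)=|\hat f(\theta_i)|$. By Cauchy's inequality,
\[
(j\eta)^2\le\Bigl|\sum_nf(n)\sum_{i\le j}z_ie(n\theta_i)\Bigr|^2
\le\hat\nu(0)\sum_n\nu(n)\Bigl|\sum_{i\le j}z_ie(n\theta_i)\Bigr|^2
\ll\sum_{i,i'\le j}|\hat\nu(\theta_i-\theta_{i'})|.
\]
Separating the cases $q\le j$ and $q>j$ in Lemma \ref{key}, we find that $|\hat\nu|^d\ll j^\eps(G+1/j)$, where
\[
G(\alpha)=\sum_{q\le j}\frac1q\sum_{a\in\bZ}\frac1{1+N^2(\alpha-a/q)^2}.
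\]
Hence, by H\"older's inequality,
\begin{equation}\label{holder}
j^2\eta^{2d}\ll\sum_{i,i'\le j}|\hat\nu(\theta_i-\theta_{i'})|^d\ll j^\eps\Bigl(j+\sum_{i,i'\le j}G(\theta_i-\theta_{i'})\Bigr).
\end{equation}
The function $(1+N^2x^2)^{-1}$ on $\bR$ has Fourier transform $\psi(n)=\frac\pi Ne^{-2\pi|n|/N}$. Poisson summation in $a$ therefore gives
\begin{equation}\label{poisson}
\sum_{i,i'\le j}G(\theta_i-\theta_{i'})=\sum_{n\in\bZ}\psi(n)\Delta(n)U(n),
\end{equation}
where
\[
\Delta(n)=\#\{q\in[j]:q\mid n\},\qquad U(n)=\Bigl|\sum_{i\le j}e(n\theta_i)\Bigr|^2.
\]

The term $n=0$ is $\pi j^3/N\ll j$. The sum of $U$ over any $N$ consecutive integers is $Nj$, whence $\sum_n\psi(n)U(n)\ll j$. The sum of $\psi$ over the nonzero multiples of $\ell\in\bN$ is $\frac{2\pi}N(e^{2\pi\ell/N}-1)^{-1}\le1/\ell$. Thus, for each fixed $m\in\bN$,
\[
\sum_{n\ne0}\psi(n)\Delta(n)^m\le\sum_{q_1,\ldots,q_m\le j}\frac1{\operatorname{lcm}(q_1,\ldots,q_m)}\le\sum_{\ell\le j^m}\frac{\tau(\ell)^m}\ell\ll_m j^\eps.
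\]
Since $U\le j^2$, we have the pointwise inequality
\[
\Delta U\le j^{1/m}U+j\Delta^{m+1},
\]
as one sees by considering whether or not $\Delta\le j^{1/m}$. It follows that \eqref{poisson} is $O_m(j^{1+1/m})$. Taking $m$ large, we deduce from \eqref{holder} that $\eta^{2d}\ll j^{\eps-1}$. As $d\le t$, the lemma is proved.
\end{proof}

\section{The $K$-trivial count}\label{trivial}

For $g:[N]\to\bR$, write
\[
T(g)=N\sum_{\bc\cdot\bn\equiv0\ (\mathrm{mod}\ N)}g(n_1)\cdots g(n_s)=\sum_{\theta\in\bT_N}\hat g(c_1\theta)\cdots\hat g(c_s\theta).
\]

\begin{lemma}\label{few}
We have $T(f)\ll N^{-1/s}$.
\end{lemma}

\begin{proof}
Put $M=\int_\bT|\hat f|^{s-1}$. As $s-1\ge2t$ and $\hat f\ll1$, the bound \eqref{moment} gives $M\ll N^{\eps-1}$. Let $1\le u\le s-1$, let $a_1,\ldots,a_u$ be nonzero integers, and let $h\in\bZ$. By orthogonality and H\"older's inequality,
\begin{equation}\label{one}
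\sum_{a_1n_1+\cdots+a_un_u=h}f(n_1)\cdots f(n_u)\le\int_\bT\prod_{i\le u}|\hat f(a_i\alpha)|\d\alpha\le M^{u/(s-1)}.
\end{equation}

On each of the $k$ subspaces forming $K$ there is a relation $\bv\cdot\bn=0$, with $\bv\in\bZ^s$ not proportional to $\bc$. On replacing $\bv$ by $c_s\bv-v_s\bc$, we may suppose that it involves exactly $u$ of the variables, where $1\le u\le s-1$. Fix these variables, and apply \eqref{one} to the other $s-u$ using the equation $\bc\cdot\bn=0$. Then apply \eqref{one} to the equation $\bv\cdot\bn=0$. This shows that the sum of $f(n_1)\cdots f(n_s)$ over the subspace is at most $M^{s/(s-1)}$. By \eqref{free2},
\[
T(f)\le kNM^{s/(s-1)}\ll N^{\eps-1/(s-1)}\ll N^{-1/s}.\qedhere
\]
\end{proof}

\section{The density bound}\label{density}

We require the following theorem of Bloom \cite{Blo}. This counting form is recorded in \cite[\S2]{BP} and \cite[Theorem 3.1]{Pre}.

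\begin{thm}[Bloom]\label{bloom}
Let $s\ge5$, and let $c_1,\ldots,c_s$ be nonzero integers with sum zero. If $E\subset[N]$ and $|E|\ge\rho N>0$, then the equation $\bc\cdot\bn=0$ has at least
\[
\exp\bigl(-O_{\bc,\eps}(\rho^{-\frac1{s-2}-\eps})\bigr)N^{s-1}
\]
solutions $\bn\in E^s$.
\end{thm}

We now prove Theorem \ref{thm2}, noting that $s>2t\ge4$. Identify $[N]$ with $\bZ/N\bZ$, and put
\[
j=\lfloor\sqrt{\log w}\rfloor\asymp\sqrt{\log\log X}.
\]
Divide $\bT^j$ into $j^j$ cubes of side $1/j$. One of them contains $(m\theta_1,\ldots,m\theta_j)$ for at least $Nj^{-j}$ residues $m$. Subtracting one of these residues from all of them gives a set $B\subset\bZ/N\bZ$ with
\[
|B|\ge Nj^{-j}\ge Nw^{-1/d},\qquad \|m\theta_i\|\le1/j\quad(m\in B,\ i\le j).
\]
Define
\[
g(n)=\frac1{|B|}\sum_{m\in B}f(n-m).
\]
We shall estimate $T(g)$ from above and from below.

On $\bT_N$ we have $\hat g=\hat f\,\widehat{1_B}/|B|$. Thus $|\hat g|\le|\hat f|$, and $\hat f(\theta_i)-\hat g(\theta_i)\ll1/j$ for $i\le j$. Since $s/(2t)\ge s/(s-1)>1+1/s$, Lemma \ref{large} gives $|\hat f(\theta_i)|^s\ll i^{-1-1/s}$ for all $i$. Consequently
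\[
\sum_{\bT_N}|\hat f|^s\ll1,\qquad \sum_{\bT_N}|\hat f-\hat g|^s\ll j^{1-s}+\sum_{i>j}i^{-1-1/s}\ll j^{-1/s}.
\]
Multiplication by $c_i$ permutes $\bT_N$, because $N$ is a prime exceeding $|c_i|$. Changing one factor at a time and applying H\"older's inequality, we obtain $T(g)-T(f)\ll j^{-1/s^2}$. By Lemma \ref{few},
\begin{equation}\label{upper}
T(g)\ll(\log\log X)^{-1/(2s^2)}.
\end{equation}

For the lower bound, we use $0\le f\le\nu$, Parseval's identity and \eqref{decay} to get
\[
N\sum_ng(n)^2\le\sum_{\theta\in\bT_N}|\hat\nu(\theta)|^2\frac{|\widehat{1_B}(\theta)|^2}{|B|^2}
\ll\sum_{\theta\in\bT_N}\frac1{(1+N\|\theta\|)^2}+\frac{Nw^{-1/d}}{|B|}\ll1.
\]
Let $E=\{n\in[N]:g(n)\ge\hat f(0)/(2N)\}$. The total mass of $g$ is $\hat f(0)\gg\delta$, and at least half of it lies on $E$. By Cauchy's inequality,
\[
\delta^2\ll|E|\sum_ng(n)^2\ll|E|/N.
\]
Since $g\gg\delta/N$ on $E$, Theorem \ref{bloom} yields
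\[
T(g)\gg\delta^s\exp\bigl(-O(\delta^{-\frac2{s-2}-\eps})\bigr).
\]
We compare this with \eqref{upper} and take logarithms, recalling that $\delta\ll1$. The result is
\[
\log\log\log X\ll\delta^{-\frac2{s-2}-\eps}.
\]
This gives \eqref{bound}, and Theorem \ref{thm2} is proved. \qed

\medskip

Any stronger counting theorem may be used in place of Theorem \ref{bloom}, as is done for a related problem in \cite{CCH}. For example, Ko\'sciuszko \cite{Kos} gives at least $\exp(-O_{\bc}(\log^7(2/\rho)))N^{s-1}$ solutions. With this, the same argument shows that $\delta\ll\exp(-\kappa(\log\log\log X)^{1/7})$ for some constant $\kappa>0$.

\end{document}
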